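# Milnor Number, Log Canonical Threshold, and Rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an isolated hypersurface singularity in $\mathbb C^n$ with Milnor number $\mu$ and minimal exponent $\alpha$, we prove the sharp inequality $\mu\ge(n/\alpha-1)^n$ for every non-rational singularity when $n\le 6$, and in every dimension when $\alpha\le 5/6$. For $n\le 6$ this settles the characteristic zero form of a conjecture of Y. Svoray. It also shows that the smallest Milnor number of a non-rational singularity in these dimensions is $(n-1)^n$.

## Introduction

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ be a holomorphic germ with an isolated critical point, where $n\ge2$, and let $D=f^{-1}(0)$. Write $\mu$ for the Milnor number and $\alpha$ for the minimal exponent, that is, the smallest spectral number. The log canonical threshold $\operatorname{lct}(f)$ equals $\min\{\alpha,1\}$, see [9], and $D$ has a rational singularity exactly when $\alpha>1$, see [11].

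We say that $D$ has an ordinary $d$-fold point if its projectivized tangent cone is smooth of degree $d$. In that case $\alpha=n/d$ and $\mu=(d-1)^n$. We show that these singularities are extremal.

**0.1. Theorem.** *Assume either that $n\le6$ and $\alpha\le1$, or that $n$ is arbitrary and $\alpha\le5/6$. Then*
$$\mu\ge(n/\alpha-1)^n,$$
*with equality if and only if $D$ has an ordinary multiple point.*

The model for this statement is the inequality $e(\mathfrak a)\ge(n/\operatorname{lct}\mathfrak a)^n$ of T. de Fernex, L. Ein and M. Mustață [5] for ideals of finite colength, refined in [6]. By applying it to the Jacobian ideal, R. Cluckers, J. Kollár and M. Mustață [4] obtained $\mu\ge(n/2\alpha)^n$, which is sharp for nodes. A different lower bound for $\alpha$, in terms of the largest polar quotients rather than $\mu$, was conjectured by B. Teissier [13] and proved in [7].

Y. Svoray ([12], Conj. 1.2) conjectured a lower bound for the $F$-pure threshold in characteristic $p$. Its limit as $p\to\infty$ is the first inequality below. He proved the conjecture for plane curves, for semi-quasi-homogeneous singularities, and for $n>p$. From (0.1) we obtain

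**0.2. Corollary.** *If $n\le6$, then $\operatorname{lct}(f)\ge\min\{1,\ n/(1+\mu^{1/n})\}$. For every $n$ we have $\operatorname{lct}(f)\ge\min\{5/6,\ n/(1+\mu^{1/n})\}$.*

Since $n/\alpha-1\ge n-1$ when $\alpha\le1$, we also get an optimal numerical test for rationality.

**0.3. Corollary.** *If $n\le6$ and $D$ is not rational, then $\mu\ge(n-1)^n$, with equality only for an ordinary $n$-fold point.*

For $n=4,5,6$ the minimal values are thus $81$, $1024$, $15625$. The bound of [4] gives $16$, $98$, $729$.

The inequality is elementary when $\alpha$ is computed by a monomial valuation. To a general divisorial valuation $v$ and a coordinate system we attach numbers $\delta_1(v)\ge\dots\ge\delta_n(v)\ge0$, which all vanish exactly when $v$ is monomial, see (1.2). A nonzero $\delta_1$ weakens the estimate for the orders of all the partial derivatives of $f$. We recover part of this loss by moving the valuation towards a polar hypersurface. The remainder is absorbed by the following bound for the volume, which is defined in (1.3).

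**0.4. Theorem.** *Let $u$ be a divisorial valuation centered at $0\in\mathbb C^n$. Put $w_j=u(x_j)$ and $b_j=\delta_j(u)$. Assume that $w_1\le\dots\le w_n$ and that the initial forms of $x_1,\dots,x_n$ are linearly independent. Then there are $\beta_3,\dots,\beta_n\ge0$ with sum $b_3+\dots+b_n$ such that*
$$\operatorname{vol}(u)^{-1}\le\Big(\frac{w_1+w_2}2+\frac{b_1}4+\frac{b_2}3\Big)^2\prod_{j\ge3}(w_j+\beta_j).$$

The proof estimates an interpolation determinant, in the spirit of [2]. The determinant is formed from jets at three independent generic points of $u$.

We do not settle the case $n\ge7$, $5/6<\alpha\le1$, and we prove nothing for $\alpha>1$ or in positive characteristic.

Sect. 1 collects what we need about valuations. Theorem (0.4) is proved in Sect. 2. Sect. 3 constructs the new valuation, and Sect. 4 contains two numerical lemmas. These results are combined in Sect. 5 to prove Theorem (0.1).

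## 1. Divisorial Valuations

**1.1.** By finite determinacy we may assume $f\in R:=\mathbb C[x_1,\dots,x_n]$. Let $L$ be the fraction field of $R$, and let $\mathfrak m=(x_1,\dots,x_n)$. A divisorial valuation means a positive rational multiple $v=c\operatorname{ord}_E$. Its log discrepancy is $A(v)=c(1+\operatorname{ord}_EK_{X'/\mathbb C^n})$, where $X'$ is a smooth model containing $E$.

Assume $\alpha\le1$. Then
$$A(v)\ge\alpha\,v(f)\tag{1.1.1}$$
for all divisorial $v$ centered at $0$. We say that such a $v$ *computes* $\alpha$ if $v(f)=1$ and $A(v)=\alpha$.

Take a log resolution $\pi:X'\to X$ of $f\cdot\mathfrak m$ over a neighborhood $X$ of $0$ which is an isomorphism outside $0$. Let $E_i$ be the components of $\pi^*D$, and $D''$ the proper transform of $D$. Some exceptional $E_i$ computes $\alpha$ after normalization. This is clear if $\alpha<1$. If $\alpha=1$ and there were none, then $\pi_*\omega_{X'}(D'')=\omega_X(D)$. So $D$ would be rational by [8] or [3], (3.5.2), a contradiction.

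For any $v$ centered at $0$, let $t_i$ be its value on a local equation of $E_i$. Then
$$A(v)\ge\sum t_iA(\operatorname{ord}_{E_i}),\qquad v(f)=\sum t_i\operatorname{ord}_{E_i}f,\qquad v(\mathfrak m)=\sum t_i\operatorname{ord}_{E_i}\mathfrak m .$$
If $v$ computes $\alpha$, then $t_i>0$ only for the $E_i$ giving equality in (1.1.1). Hence $v(\mathfrak m)$ attains a maximum among the valuations computing $\alpha$. We call $v$ *admissible* if it computes $\alpha$ and, in the case $\alpha=1$, attains this maximum.

**1.2.** Let $v=c\operatorname{ord}_E$ be a divisorial valuation of a function field of dimension $n$ over $\mathbb C$, with valuation ring $\mathcal O_v$. Let $\Lambda_v$ be the $\mathcal O_v$-module of derivations $\theta$ such that $v(\theta g)\ge v(g)$ for all $g$. It is dual to the module of logarithmic $1$-forms at the generic point of $E$.

Modulo the maximal ideal, $dg/g$ becomes the logarithmic differential of the initial form of $g$. So
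$$dg_1/g_1,\dots,dg_n/g_n\text{ is a basis}\iff\text{the initial forms of the }g_i\text{ are algebraically independent.}\tag{1.2.1}$$
In particular, if $v'$ extends $v$ to a finite extension of the field, then $\Lambda_{v'}$ is generated by $\Lambda_v$.

Now let the field be $L$, and put $w_j=v(x_j)$. Then $\Lambda_v$ is contained in $M_v:=\bigoplus_j\mathcal O_v\,x_j\partial_j$. Let $\delta_1(v)\ge\dots\ge\delta_n(v)\ge0$ be the values of the elementary divisors of this inclusion. They may be computed in any finite extension of $L$. Since $A(v)=v(\det(\theta_ix_j))$ for a basis $\theta_i$ of $\Lambda_v$, we have
$$A(v)=\sum_jw_j+\sum_j\delta_j(v).\tag{1.2.2}$$
Moreover, $\delta_1(v)$ is the least number such that
$$v(x_j\partial_jg)\ge v(g)-\delta_1(v)\quad\text{for all }g\text{ and }j,\tag{1.2.3}$$
and (1.2.3) remains true in finite extensions. By (1.2.1), $\delta_1(v)=0$ if and only if $v$ is monomial in the $x_j$.

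**1.3.** For $u$ centered at $0$, let $\lambda_1\le\lambda_2\le\cdots$ be the degrees of a homogeneous basis of $\operatorname{gr}_uR$. The number of $k$ with $\lambda_k<t$ is the colength of $\mathfrak a_t=\{g\in R:u(g)\ge t\}$. Put
$$\operatorname{vol}(u)=\limsup_{t\to\infty}\ n!\,t^{-n}\dim R/\mathfrak a_t .$$

**1.4. Lemma.** *If $u(\partial_jf)\ge p_j>0$ for all $j$, then $\mu\ge\operatorname{vol}(u)\prod_jp_j$.*

*Proof.* Let $g_1,\dots,g_\mu\in R$ represent a basis of the local Jacobian algebra. The Artinian local ring $R/\mathfrak a_t$ is spanned by the products $g_i\prod_j(\partial_jf)^{\nu_j}$ with $\sum\nu_jp_j<t$. Their number is asymptotic to $\mu t^n/(n!\prod p_j)$. ∎

## 2. Interpolation at Three Points

**2.1.** We use the notation of (0.4). Choose an integer $q$ such that $u$ takes values in $q^{-1}\mathbb Z$. Give $R^{\otimes3}[s^{\pm1/q}]$ the tensor product filtration, with $s$ of order $1$. The associated graded ring is a domain. So we obtain a valuation $\operatorname{val}$ of the fraction field $\mathbb K$. Its valuation ring is denoted by $O$, and its residue field is the fraction field of $(\operatorname{gr}_uR)^{\otimes3}$.

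The three embeddings of $L$ into $\mathbb K$ give homomorphisms $\operatorname{ev}_i:L\otimes_{\mathbb C}\mathbb K\to\mathbb K$ for $i=0,1,2$. Put $X_j=x_j/s^{w_j}$, and let $\gamma_i\in O^n$ be the point with coordinates $\operatorname{ev}_i(X_j)$.

The reductions $\bar\gamma_0,\bar\gamma_1,\bar\gamma_2$ are independent generic points of the variety $Z\subset\mathbb C^n$ parametrized by the initial forms of the $x_j$. By hypothesis, $Z$ lies in no affine hyperplane. We will use that linearly independent functions on $Z$, evaluated at as many independent generic points, have nonzero determinant.

Applied to $1,X_1,X_2$, this gives an $O$-basis $T_0,T_1,T_2$ of $O+OX_1+OX_2$ with $T_i(\gamma_i)=1$ and $T_a(\gamma_i)=0$ for $a\ne i$. For $j\ge3$ put
$$Y_j=X_j-\sum_iX_j(\gamma_i)T_i .$$
It vanishes at the three points. Since $w_j\ge w_2\ge w_1$, we have
$$s^{w_j}Y_j\in O[x_1,\dots,x_n].\tag{2.1.1}$$

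Let $\mathcal A\subset L\otimes\mathbb K$ be the ring generated by the $g\otimes a$ with $u(g)+\operatorname{val}(a)\ge0$. The $\mathbb K$-linear derivations in $\mathcal L:=\mathcal A\Lambda_u$ preserve $\mathcal A$, and $\operatorname{ev}_i(\mathcal A)\subset O$. Hence any functional $\ell=\operatorname{ev}_i\circ\theta\circ\dots\circ\theta'$ with $\theta,\dots,\theta'\in\mathcal L$ satisfies
$$\operatorname{val}\ell(g)\ge u(g)\quad\text{for }g\in R.\tag{2.1.2}$$

**2.2. Lemma.** *Let $\{i,a,a'\}=\{0,1,2\}$, and put $e=\gamma_a-\gamma_i$, $e'=\gamma_{a'}-\gamma_i$. There are $\theta_1,\dots,\theta_n\in\mathcal L$, depending on $i$, with the following properties.*

(i) *$\theta_1$ and $\theta_2$ annihilate $Y_3,\dots,Y_n$. Their values at $\gamma_i$ are $s^{b_1}e$ and $s^{b_2}(re+r'e')$, where $r,r'$ are units of $O$.*

(ii) *$\operatorname{ev}_i(\theta_jY_k)=0$ for $3\le k<j$. The numbers $\beta_j=\operatorname{val}\operatorname{ev}_i(\theta_jY_j)$ for $j\ge3$ are nonnegative, do not depend on $i$, and have sum $b_3+\dots+b_n$.*

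*Proof.* Choose a basis $\varepsilon_1,\dots,\varepsilon_n$ of $M_u$ adapted to $\Lambda_u$, with dual basis $\varepsilon_k^*$. Then
$$\bigoplus_k\mathcal A\,\varepsilon_k=\bigoplus_j\mathcal A\,\partial/\partial X_j,\qquad\mathcal L=\bigoplus_k\mathcal A\,s^{b_k}\varepsilon_k .$$
Regard $e,e'$ as constant vector fields in the coordinates $X_j$. They annihilate the $Y_j$. Put
$$\theta_1=s^{b_1}e,\qquad\theta_2=s^{b_2}\big(\varepsilon_1^*(e')\,e-\varepsilon_1^*(e)\,e'\big).$$
Both belong to $\mathcal L$, the second because it has no $\varepsilon_1$-component.

At $\gamma_i$ the forms $\varepsilon_1^*,\varepsilon_2^*$ reduce to independent linear forms. Their coefficients come from the $i$-th tensor factor, over which $\bar\gamma_a,\bar\gamma_{a'}$ are still independent generic points. So the matrix of $\varepsilon_1^*,\varepsilon_2^*$ on $e,e'$ at $\gamma_i$ has unit entries and unit determinant. This proves (i).

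Let $\Lambda_i\subset O^n$ be the lattice of values of $\mathcal L$ at $\gamma_i$. Its colength, measured by $\operatorname{val}$, is $\sum b_k$. By the preceding paragraph, $\Lambda_i\cap(Oe+Oe')$ has colength $b_1+b_2$ in $Oe+Oe'$. The latter module is the kernel of the surjection $(dY_3,\dots,dY_n):O^n\to O^{n-2}$. So the image of $\Lambda_i$ has colength $b_3+\dots+b_n$.

Take a triangular basis of this image and lift it to $\theta_3,\dots,\theta_n\in\mathcal L$. The $\beta_j$ depend only on the image. They are independent of $i$, because permuting the tensor factors permutes the $\gamma_i$ and fixes the $Y_j$. ∎

**2.3. Lemma.** *For each $J\ge0$ there are $\binom{J+2}2$ functionals of the form $\operatorname{ev}_i\circ\theta_1^p\theta_2^{p'}$ whose determinant on the monomials of degree $\le J$ in $X_1,X_2$ has value*
$$\Big(\frac{b_1}4+\frac{b_2}3\Big)\frac{J^3}3+O(J^2).$$

*Proof.* We may use instead the $O$-basis $T^k=T_0^{k_0}T_1^{k_1}T_2^{k_2}$ with $k_0+k_1+k_2=J$. Assign $k$ to the class $(h,i)$, where $h=\max_ak_a$ and $i$ is the first index with $k_i=h$. Let $l$ be the size of this class, and put $d=J-h$. With the class we associate the functionals
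$$\operatorname{ev}_i\circ\theta_1^p\theta_2^{d-p},\qquad0\le p<l .$$

The monomial $T^k$ vanishes to order $J-k_i$ at $\gamma_i$, so these functionals kill it unless $k_i\ge h$. If $k_i\ge h$, then the class $(h',i')$ of $k$ satisfies either $h'>h$, or $h'=h$ and $i'\le i$. Thus the matrix is block triangular.

On a diagonal block only the leading form $T_a^{k_a}T_{a'}^{k_{a'}}$ matters. By (2.2)(i) the entries are
$$p!\,(d-p)!\;s^{pb_1+(d-p)b_2}\binom{k_a}p\,r^{k_a-p}\,r'^{\,k_{a'}}.$$
The $k_a$ in one class are distinct, so $\det\binom{k_a}p$ is a nonzero integer. The block therefore contributes $\sum_{p<l}\big(p(b_1-b_2)+db_2\big)$.

For each $i$ we have $0\le d\le2J/3$ and $l=\min\{d,2J-3d\}+O(1)$. Summing over all classes gives
$$\sum l^2/2=J^3/12+O(J^2),\qquad\sum dl=7J^3/36+O(J^2).$$
The total is $(b_1/12+b_2/9)J^3+O(J^2)$. ∎

**2.4. Proof of Theorem (0.4).** Put
$$c_1=c_2=\frac{w_1+w_2}2+\frac{b_1}4+\frac{b_2}3,\qquad c_j=w_j+\beta_j\quad(j\ge3).$$
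For large $H$, let $\Sigma$ be the set of $\nu\in\mathbb N^n$ with $\sum c_j\nu_j\le H$, and let $N=|\Sigma|$. Write $\kappa=(\nu_3,\dots,\nu_n)$. For fixed $\kappa$, the pair $(\nu_1,\nu_2)$ runs over a triangle $\nu_1+\nu_2\le J(\kappa)$.

We form an $N\times N$ matrix. Its columns correspond to the polynomials
$$x_1^{\nu_1}x_2^{\nu_2}\prod_{j\ge3}(s^{w_j}Y_j)^{\nu_j}\qquad(\nu\in\Sigma).$$
Its rows correspond to the functionals $\operatorname{ev}_i\circ\theta_3^{\kappa_3}\cdots\theta_n^{\kappa_n}\theta_1^p\theta_2^{p'}$, where $(i,p,p')$ is given by (2.3) for $J=J(\kappa)$.

Recall that $\theta_1,\theta_2$ annihilate the $Y_j$, and that the $Y_j$ vanish at $\gamma_i$. So a row with index $\kappa$ kills a column with index $\kappa'$ if $|\kappa'|>|\kappa|$. If $|\kappa'|=|\kappa|$, then by (2.2)(ii) the entry is zero unless $\kappa'=\kappa$ or $\sum j\kappa_j'>\sum j\kappa_j$. Thus the matrix is block triangular.

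Each diagonal block is obtained from the matrix of (2.3) by two scalings. The rows are multiplied by elements of value $\sum\kappa_j\beta_j$, and the column $\nu$ is multiplied by $s^{\sum\nu_jw_j}$. The sum of $\nu_1$, and likewise of $\nu_2$, over the triangle is $J^3/6+O(J^2)$. So the determinant $\Delta$ satisfies
$$\operatorname{val}\Delta=\sum_{\nu\in\Sigma}\sum_jc_j\nu_j+O(H^n)\sim\frac n{n+1}NH,\qquad N\sim\frac{H^n}{n!\prod c_j}.\tag{2.4.1}$$

By (2.1.1), the columns are $O$-linear combinations of a basis of some finite-dimensional subspace of $R$. We may choose this basis with linearly independent initial forms. The Cauchy–Binet formula and (2.1.2) then give
$$\operatorname{val}\Delta\ge\lambda_1+\dots+\lambda_N .$$
If $V>\operatorname{vol}(u)$, then $\lambda_k\ge(n!\,k/V)^{1/n}$ for large $k$. The right-hand side is therefore at least $(1+o(1))\frac n{n+1}N(n!\,N/V)^{1/n}$. Comparing with (2.4.1), we get $V\prod c_j\ge1$. ∎

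## 3. Passage to a Polar Hypersurface

**3.1.** Let $v$ be a divisorial valuation centered at $0$, and write $w_j=v(x_j)$, $\delta_j=\delta_j(v)$. Assume $\delta_1>0$. Choose an index $k$ for which (1.2.3) is optimal. Put $x=x_k$ and $K=\mathbb C(x_j:j\ne k)$.

The residue field of $v$ has transcendence degree $n-1$, while that of $v|_K$ has transcendence degree at most $n-2$. So the residue extension is transcendental, and $v|_K$ is divisorial. Extend $v$ to $\overline K(x)$. By the description of residually transcendental extensions [1], there are $\xi\in\overline K$ and $W\in\mathbb Q$ such that $v=v_W$, where
$$v_\rho\Big(\sum_ia_i(x-\xi)^i\Big)=\min_i\,\big(v(a_i)+i\rho\big).$$
Any $\xi'$ with $v(\xi'-\xi)\ge W$ gives the same $v_W$. We compute in the finite extension $K(\xi)(x)$ of $L$.

For rational $\rho$ the valuation $v_\rho$ is divisorial. By (1.2.1), $\Lambda_{v_\rho}$ is generated by
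$$(x-\xi)\partial_k\quad\text{and}\quad\theta+\theta(\xi)\partial_k\quad(\theta\in\Lambda_{v|_K}).\tag{3.1.1}$$
The choice of $k$ now gives $W=w_k+\delta_1$, and hence $v(\xi)=w_k$. Applying (1.2.3) to $x-\xi$, we get
$$v(x_j\partial_j\xi)\ge w_k\quad(j\ne k).\tag{3.1.2}$$

Let $\rho>w_k$. Then $v_\rho(x_j)=w_j$ for all $j$. By (3.1.2), the fields $x\partial_k$ and
$$D_j=x_j\partial_j+x_j(\partial_j\xi)\partial_k\quad(j\ne k)$$
form a basis of $M_{v_\rho}$. Comparing with (3.1.1), we see that the numbers $\delta_j(v_\rho)$ consist of $\rho-w_k$ and the corresponding numbers for $v|_K$. Taking $\rho=W$ shows that the latter are $\delta_2,\dots,\delta_n$. In particular, by (1.2.2),
$$A(v_\rho)=A(v)+\rho-W.\tag{3.1.3}$$

**3.2. Proposition.** *Assume that $v$ is admissible, that $\delta_1>0$, and that the initial forms of the $x_j$ are linearly independent. Then there is a divisorial valuation $u$ satisfying $u(x_j)=w_j$, for which the initial forms of the $x_j$ are again linearly independent, and such that*
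$$(\delta_1(u),\dots,\delta_n(u))=(2\delta_1-\delta_2,\ \delta_2,\dots,\delta_n),$$
$$u(\partial_jf)\ge1-w_j-\delta_2\quad\text{for all }j.$$

*Proof.* Write $f=\sum a_i(x-\xi)^i$. Then $v(a_i)+iW\ge1$ for all $i$. Let $m$ be the largest index giving equality. For small rational $t>0$ we have
$$v_{W-t}(f)=1-mt,\qquad A(v_{W-t})=\alpha-t.$$
So (1.1.1) gives $m\alpha\ge1$. If $m=1$, then $\alpha=1$, and $v_{W-t}/(1-t)$ computes $\alpha$ with a larger value on $\mathfrak m$. This contradicts admissibility. Hence $m\ge2$.

The Newton polygon of $\partial_kf=\sum ia_i(x-\xi)^{i-1}$ now shows that this polynomial has a root $\xi'$ with $v(\xi'-\xi)\ge W$. We replace $\xi$ by $\xi'$, so that $a_1=0$. Let $u$ be the restriction to $L$ of $v_\rho$ for $\rho=W+\delta_1-\delta_2$.

The numbers $\delta_j(u)$ are as stated, by (3.1). Let $\ell$ be a nonzero linear combination of the coordinates of weight $w_k$. Since $v(\ell)=w_k<W$, we have $u(\ell)=v(\ell|_{x=\xi})=w_k$. On the other coordinates $u$ and $v$ agree, as they do on all of $K$. So the initial forms remain independent.

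Since $a_1=0$, we have
$$u(\partial_kf)\ge\min_{i\ge2}\big(1-iW+(i-1)\rho\big)=1-w_k-\delta_2 .$$
For $j\ne k$ we have $D_jf=\sum(x_j\partial_ja_i)(x-\xi)^i$. Applying (1.2.3) to $v|_K$ gives $u(D_jf)\ge1-\delta_2$. By (3.1.2), the same lower bound holds for $x_j(\partial_j\xi)\partial_kf$. It therefore holds for their difference $x_j\partial_jf$. ∎

## 4. Numerical Inequalities

**4.1.** Fix $0<\alpha\le1$. Put $\omega=\alpha/n$ and $\psi(z)=\log((1-z)/z)$. We have
$$e^{\psi(z)+\psi(z')}=1+\frac{1-z-z'}{zz'}.\tag{4.1.1}$$
So when $z+z'\le1$ is fixed, $\psi(z)+\psi(z')$ does not increase as $z,z'$ move closer together. It decreases strictly if $z+z'<1$. Repeatedly replacing a pair $z<\omega<z'$ by $\omega,\ z+z'-\omega$, we obtain a form of Ky Fan's inequality.

**4.2. Lemma.** *If $z_1,\dots,z_n>0$ have sum $\alpha$, then $\sum\psi(z_j)\ge n\psi(\omega)$. If $n\ge3$ or $\alpha<1$, equality forces $z_j=\omega$ for all $j$.* ∎

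**4.3. Lemma.** *Let $n\ge3$, $0<y_1\le\dots\le y_n$ and $\sigma>0$. Put $c=(y_1+y_2)/2+\sigma$, and define $\eta$ by*
$$2c+y_3+\dots+y_n=\alpha+\eta.$$
*Assume either that $\eta\le0$, or that $4\le n\le6$ and $\eta\le2\alpha\sigma/7$. Then*
$$P:=\frac{(1-y_1)(1-y_2)}{c^2}\prod_{j\ge3}\frac{1-y_j}{y_j}>\Big(\frac{1-\omega}\omega\Big)^n .$$

*Proof.* In both cases $\eta\le2\sigma/7\le2c/7$. Hence $\sum y_j<1$ and $c<7/12$.

Put $(y_1',y_2')=(c,c)$ if $c\ge y_2$, and $(y_1',y_2')=(2c-y_2,\,y_2)$ otherwise. Then $y_i\le y_i'$ and $\sigma\le y_1'\le y_2'$, and the two increments $y'_i-y_i$ add up to $2\sigma$. By the convexity of $1/(1-z)$,
$$\log\frac{(1-y_1)(1-y_2)}{(1-y_1')(1-y_2')}\ge\sum_{i=1,2}\frac{y_i'-y_i}{1-(y_i+y_i')/2}\ge\frac{2\sigma}{1-y_1'/2}.\tag{4.3.1}$$

If $c\ge y_2$, put $(z_1,\dots,z_n)=(c,c,y_3,\dots,y_n)$.

If $c<y_2$, put $z_1=z_2=z_3=(2c+y_3)/3$ and $z_j=y_j$ for $j\ge4$. In this case $t:=1-2c-y_3\ge0$, because either $\eta\le0$ or $\eta<c<y_4$. From $(y_3-y_1')(y_3-y_2')\ge0$ and the convexity of $\log(2+t/z)$ we get
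$$\frac{(1-y_1')(1-y_2')(1-y_3)}{c^2y_3}\ge\frac{(1-y_3)^2(1-2c+y_3)}{c^2y_3}=\Big(2+\frac tc\Big)^2\Big(2+\frac t{y_3}\Big)\ge e^{3\psi(z_1)}.$$

In both cases $\sum z_j=\alpha+\eta$ and $z_1\ge c>\eta$, so $z_{n-1}+z_n<1$. By (4.1.1) we may replace $z_{n-1},z_n$ by their mean. After this, all $z_j<7/12<1-\omega$. Put
$$B(z)=\psi(z)-\psi(\omega)+\frac{z-\omega}{\omega(1-\omega)}.$$
This function decreases on $(0,\omega]$, vanishes at $\omega$, and increases on $[\omega,1-\omega]$. So $B(z_j)\ge0$. Together with (4.3.1), the estimates above give
$$\log P-n\psi(\omega)\ge\sum_jB(z_j)+\frac{2\sigma}{1-y_1'/2}-\frac\eta{\omega(1-\omega)}.\tag{4.3.2}$$
This is positive if $\eta\le0$. Otherwise
$$\frac\eta{\omega(1-\omega)}\le2\sigma\,\frac n{7(1-\omega)}\le2\sigma\,\frac{n^2}{7(n-1)},$$
and the last fraction is $16/21$, $25/28$, $36/35$ for $n=4,5,6$. So (4.3.2) is positive unless
$$n=6,\qquad\omega>1/7,\qquad y_1'\le1/18 .$$

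In this remaining case, the last two terms of (4.3.2) add up to more than $-2\sigma/35\ge-1/315$. Also $y_1'<0.4\,\omega$. Hence either $z_4\ge1.1\,\omega$, or $z_1\le0.9\,\omega$. Indeed, $z_1=y_1'$ if $c\ge y_2$, and $z_1\le(y_1'+2z_4)/3$ otherwise.

Put $h(z)=z-\log(1+z)$ and $\tau=\omega/(1-\omega)\le1/5$. Then $B(\omega(1+z))=h(z)-h(-\tau z)$. We have $h(\pm0.1)>0.0046$ and $h(\pm0.02)<0.0003$. So $\sum B(z_j)>0.004>1/315$, and (4.3.2) is again positive. ∎

## 5. The Milnor Number

**5.1.** Assume $\alpha\le1$, and let $v$ be admissible. Consider the coordinate systems given by polynomial automorphisms fixing $0$. As with Varchenko's adapted coordinates [14], we choose one maximizing $\sum w_j$, where $w_j=v(x_j)$. This is possible by (1.2.2), since $v$ is discrete. The initial forms of the $x_j$ are then linearly independent. We order the coordinates so that $w_1\le\dots\le w_n$.

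**5.2. Lemma.** *If $\alpha<1$, then $v$ can be chosen so that $\delta_{n-1}(v)=\delta_n(v)=0$.*

*Proof.* For large $N$ the ideal $\mathfrak a=(f)+\mathfrak m^N$ has log canonical threshold $\alpha$. The threshold of an $\mathfrak m$-primary ideal is computed by a Kollár component, and the graded ring of a Kollár component is normal. For these facts see [15], [10] and [16], Sect. 3. Let $v$ be such a valuation. From $\alpha v(f)\le A(v)=\alpha v(\mathfrak a)\le\alpha v(f)$ we see that it computes $\alpha$ after normalization.

Choose coordinates as in (5.1). Suppose that the initial forms $\bar x_1,\bar x_2$ are algebraically dependent. An irreducible weighted homogeneous relation between them has the form $\bar x_2^e=a\bar x_1^p$, with $a\in\mathbb C^*$ and $e,p$ coprime. We have $e\ge2$, since otherwise replacing $x_2$ by $x_2-ax_1^p$ would increase $\sum w_j$.

Choose integers with $rp+r'e=1$. The $e$-th power of $\bar x_2^r\bar x_1^{r'}$ is $a^r\bar x_1$. By normality, this element lies in $\operatorname{gr}_vR$. Its degree $w_1/e$ is positive and smaller than $v(\mathfrak m)$, which is impossible. So $\bar x_1,\bar x_2$ are algebraically independent, and the assertion follows from (1.2.1). ∎

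**5.3. Proof of Theorem (0.1).** We use the standard fact that a singularity of multiplicity $d$ has $\mu\ge(d-1)^n$, with equality exactly when it is ordinary. Ordinary points give equality in (0.1). It remains to prove the inequality and to show that equality occurs in no other case.

We postpone the case where $n\le3$ and $\alpha=1$. Take $v$ and coordinates as in (5.1), using (5.2) if $n\le3$. Write $\delta_j=\delta_j(v)$, so that $\alpha=\sum w_j+\sum\delta_j$.

Suppose first that $\delta_1=0$, which always holds if $n=2$. Then $v$ is monomial, $\operatorname{vol}(v)=1/\prod w_j$, and $v(\partial_jf)\ge1-w_j$. By (1.4) and (4.2),
$$\mu\ge\prod_j\frac{1-w_j}{w_j}\ge\Big(\frac n\alpha-1\Big)^n .$$
If equality holds, then all $w_j=\alpha/n$. So $f$ has multiplicity $d=n/\alpha$ and $\mu=(d-1)^n$, and the singularity is ordinary.

Suppose now that $\delta_1>0$. Let $u$ be given by (3.2). Apply (0.4) with $b_1=2\delta_1-\delta_2$ and $b_j=\delta_j$ for $j\ge2$. The numbers $1-w_j-\delta_2$ are positive, so (1.4) gives
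$$\mu\ge\frac{\prod_j(1-w_j-\delta_2)}{\big(\frac{w_1+w_2}2+\frac{\delta_1}2+\frac{\delta_2}{12}\big)^2\prod_{j\ge3}(w_j+\beta_j)},\qquad\sum_{j\ge3}\beta_j=\sum_{j\ge3}\delta_j .\tag{5.3.1}$$
Set $\beta_1=\beta_2=0$, and put
$$y_j=\frac{w_j+\beta_j}{1-\delta_2},\qquad\sigma=\frac{\delta_1/2+\delta_2/12}{1-\delta_2}\ge\frac{7\delta_2}{12(1-\delta_2)} .$$
After reordering $y_3,\dots,y_n$, the $y_j$ are nondecreasing. The right-hand side of (5.3.1) is at least the number $P$ of (4.3). With the notation of that lemma,
$$(1-\delta_2)(2c+y_3+\dots+y_n)=\alpha-\tfrac56\delta_2,\qquad\text{so}\qquad\eta=\frac{(\alpha-5/6)\,\delta_2}{1-\delta_2}.$$

If $\alpha\le5/6$, then $\eta\le0$. If $n=3$, then $\delta_2=0$ by (5.2), so $\eta=0$. If $4\le n\le6$, then $\alpha-5/6\le\alpha/6$ gives $\eta\le2\alpha\sigma/7$. In each case (4.3) applies and yields $\mu>(n/\alpha-1)^n$.

Finally let $n\le3$ and $\alpha=1$. For $n=2$ the assertion is that $\mu\ge1$, with equality for a node. For $n=3$ and multiplicity at least $3$, we have $\mu\ge8$, with equality only for an ordinary triple point. For $n=3$ and multiplicity $2$, write $f=x_3^2+g(x_1,x_2)$. Then $g$ has minimal exponent $1/2$ by the Thom–Sebastiani formula, and the case $n=2$ gives $\mu\ge9$. ∎
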